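# The Exact Tail of the Constrained Random Matrices of the Three Dimensional Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian potential restricted to a thin shell around the unit sphere in three dimensional momentum space is a random matrix with geometric constraints. Magnen, Poirot and Rivasseau bounded the probability that it has a large eigenvalue by $\exp(-cN^{3/16})$, where $N$ is the number of sectors. We compute the logarithm of this probability asymptotically, at every energy beyond the spectral edge. It is of order $N^{1/2}$. The rate is explicit, is governed by the sharp Stein–Tomas inequality, and jumps at the edge. For the single slice Anderson model in infinite volume, we deduce the exact Lifshitz exponent, and the decay of the averaged Green's function at all energies outside the renormalized band.

## 1. Introduction

Restrict a white noise potential to momenta within distance $r$ of the unit sphere, and to a cube of side about $1/r$. The result is a matrix with about $N=r^{-2}$ rows, which depends on only $N^{3/2}$ independent variables.

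Magnen, Poirot and Rivasseau [MPR] introduced these matrices and asked for their theory. Their main estimate says that the normalized norm exceeds a large constant $s$ with probability at most $s^{-N^{3/16}}$. From it they derived the decay of the averaged Green's function at distance $r$ from a thin band, for couplings $\lambda^2\le\epsilon r$ with $\epsilon$ small and unspecified.

We find the exact tail. The normalized matrix $X_0$ obeys Wigner's law on $[-2,2]$. If the cube is large compared with $1/r$, then for every $E>2$
$$
\mathbf P(\|X_0\|\ge E)=\exp\Big(-(1+o(1))\,\frac{(E+\sqrt{E^2-4})^2}{8}\,N^{1/2}\Big).
$$
So the constraints are invisible in the limiting density but govern the tail. For a Gaussian matrix with independent entries, the exponent is of order $N$ and the rate vanishes at $E=2$. Here the rate tends to $1/2$. An optimal fluctuation is a bump in the potential proportional to $\sin^2|x|/|x|^2$.

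## 2. The Anderson Model and Random Matrices

The two dimensional single slice model was treated in [P], and a simplified matrix version in [BMR]. Wigner's law in three dimensions was anticipated in [DR]. Norms of random potentials between momentum shells were bounded in [B], [CM] and [BDH1], the last by the noncommutative Khintchine inequality. Bounds from $\ell^p$ to $\ell^q$ for the random resolvent appear in [BDH2]. Work inside the band, on diffusion [ESY], [BDH2] and on absolutely continuous spectrum [O], concerns different questions.

The strongest general tool is the intrinsic freeness theory of [BBH]. After a cutoff on small momentum transfers, it gives Wigner's law and the edge. Combined with Gaussian concentration and the Stein–Tomas inequality, it also gives the order $N^{1/2}$, with the non-optimal rate $(E-2)^2/2$. We regard these facts as fairly direct consequences of known tools.

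To our knowledge the exact rate is new, as is its source, Lemma 4 below. That lemma shows that the random resolvent is close to its free limit in the critical norm $L^{4/3}\to L^4$.

Large deviations for ensembles with independent entries or blocks, as in [GH], [GHR], have the dimension as their speed. A rate which is a negative power of the Stieltjes transform, and jumps at the edge, was found by Augeri [A] for heavy tailed entries. An $L^2\to L^4$ norm governs the top eigenvalue of random Toeplitz matrices in the work of Sen and Virág [SV].

## 3. Notations and Results

### 3.1 Definitions

Let $r$ be small and $N=r^{-2}$. Let $\Lambda$ be the torus of side $L\ge2\pi/r$, with orthonormal plane waves $e_p$, $p\in(2\pi/L)\mathbb Z^3$. The volume is called *polynomial* if $L\le r^{-K}$ for a fixed $K$. Constants $C,c$ never depend on $r$ or $L$.

Put $S=\{p:||p|-1|\le r\}$ and $n=|S|$. Let $\mathfrak h$ be the span of the $e_p$ with $p\in S$, and $P$ the projection on it. The lattice spacing is at most $r$. Hence the number of lattice points in a set is at most $CL^3$ times the volume of its $r$-neighbourhood, and $n\asymp rL^3$. For a function $a$, the Fourier multiplier $a((|p|-1)/r)$ is written $a_r$.

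Let $\xi$ be real white noise, with modes $\xi_k=\langle e_k,\xi\rangle$. Only modes with $|k|\le3$ affect $P\xi P$. In Sections 4 and 5 we therefore regard $\xi$ as a standard Gaussian vector in the space $\mathcal V\subset L^2(\Lambda)$ of real functions with these frequencies.

**The constrained matrix** is
$$
X_0=(L^3/n)^{1/2}P\xi P=\big(n^{-1/2}\xi_{p-q}\big)_{p,q\in S}. \tag{1}
$$
The case $L=2\pi/r$ is the lattice form of the single cube problem of [MPR].

**The general model** is
$$
H=A+X(\xi),\qquad X(w)=r^{-1/2}B^*P\,(Qw)\,PB . \tag{2}
$$
Here $A=A^*$ and $B$ are matrices on $\mathfrak h$ of norm at most $K$, and $Q$ is a symmetric contraction of $\mathcal V$. This allows any Gaussian potential with covariance at most $1$, and in particular spatial cutoffs.

Write $X(\xi)=\sum g_iA_i$ with independent standard Gaussians $g_i$. Let $H_{\rm free}=A\otimes1+\sum A_i\otimes s_i$, where the $s_i$ are free semicircular variables with trace $\tau$. Let $E_*$ be the top of its spectrum, and put
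$$
G(z)=(z-H)^{-1},\qquad M(z)=(\mathrm{id}\otimes\tau)(z-H_{\rm free})^{-1}.
$$
For $E>E_*$ and $M=M(E)$, define
$$
\Theta(E)=\max_{\|w\|_2=1}\lambda_{\max}\big(M^{1/2}X(w)M^{1/2}\big)=r^{-1/2}\max_{\|u\|_2=1}\big\|Q\big(|BM^{1/2}u|^2\big)\big\|_2 .
$$

**The single slice Anderson model** is
$$
H=h_r+g\,r^{-1/2}\eta_r\,\xi\,\eta_r , \tag{3}
$$
with $g>0$ and real continuous profiles $h$ and $\eta\not\equiv0$ on $[-1,1]$. Energies are measured in units of $r$, so the coupling of [MPR] is $\lambda^2=g^2r$.

Call $m\ge0$ *admissible* for $E$ if $\max(h+g^2m\eta^2)<E$. For such $m$ put
$$
F_E(m)=\frac1{2\pi^2}\int_{-1}^1\frac{\eta(t)^2\,dt}{E-h(t)-g^2m\,\eta(t)^2}.
$$
The *renormalized edge* $E_+$ is the infimum of the $E$ for which $F_E(m)\le m$ for some admissible $m$. For $E>E_+$, let $m(E)$ be the smallest solution of the rainbow equation $F_E(m)=m$, and set
$$
I(E)=\frac1{2\pi^2g^2\,m(E)^2}.
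$$
For example, $\eta=1$ and $h=2t$ give $E_+=y+\frac{g^2}{4\pi^2}\log\frac{y+2}{y-2}$ with $y^2=4+g^2/\pi^2$. Admissibility bounds $m(E)$ near $E_+$, so $I$ does not tend to $0$ at the edge. The lower edge is obtained by changing $h$ into $-h$.

### 3.2 Results

**Theorem I.** *In polynomial volume, as $r\to0$, the eigenvalue distribution of $X_0$ tends to the semicircle law and $\|X_0\|\to2$, in probability. For $E>2$,*
$$
\log\mathbf P(\|X_0\|\ge E)=-(1+o(1))\,\frac n{\mathcal E}\,\frac{(E+\sqrt{E^2-4})^2}{8},\qquad \mathcal E=L^3\|P\|_{2\to4}^4 .
$$
*Always $n/\mathcal E\asymp N^{1/2}$, and $n/\mathcal E\sim N^{1/2}$ if $rL\to\infty$.*

**Theorem II.** *For the model (2) in polynomial volume, suppose that $E_*+1/K\le E\le K$ and $\Theta(E)^2\ge r/K$. Then, for an absolute $c>0$,*
$$
\log\mathbf P(\lambda_{\max}(H)\ge E)=-\frac{1+O(r^c)}{2\Theta(E)^2}.
$$

**Theorem III.** *For the model (3), let $r\to0$ and $rL\to\infty$ in polynomial volume. Then $\lambda_{\max}(H)\to E_+$ in probability, and for $E>E_+$*
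$$
r\log\mathbf P(\lambda_{\max}(H)\ge E)\to-I(E).
$$

The next theorem concerns the thermodynamic limit.

**Theorem IV.** *In (3), let $h,\eta$ be smooth on $\mathbb R$ and supported in $[-1,1]$.*

*(a) Let $\mathcal N_L(E)$ be the expected number of eigenvalues above $E$ per unit volume. Let $r\to0$ and $rL\to\infty$, with no upper bound on $L$. Then $r\log\mathcal N_L(E)$ tends to $-I(E)$ if $E>E_+$, and to $0$ if $0<E<E_+$.*

*(b) For every $E>E_+$ there is $r_0$ such that, for $r<r_0$, the limit*
$$
\langle G_\pm\rangle(x)=\lim_{L\to\infty}\lim_{\varepsilon\downarrow0}\ r^{-1}\,\mathbf E\,[\eta_rG(E\pm i\varepsilon)\eta_r](x,0)
$$
*exists. For every $\nu$ it satisfies $|\langle G_\pm\rangle(x)|\le C_\nu(1+r|x|)^{-\nu}$.*

Thus the condition $\lambda^2\le\epsilon r$ of [MPR, Theorem I] is replaced by the condition that $E$ lie beyond the true edge.

Finally we improve [MPR, Theorem II] in its own form. Work in $\mathbb R^3$, with $\eta$ smooth and supported in $[-2,2]$. Let $\Delta,\Delta',\Delta''$ be cubes of side at most $3/r$, and let $\chi_\Delta,\chi_{\Delta'}$ be real cutoffs bounded by $1$ and supported in $\Delta,\Delta'$. Let $V$ be a centered Gaussian field supported in $\Delta''$, with covariance at most $1$. Put
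$$
H_{\vec\Delta}=\chi_\Delta\eta_rV\eta_r\chi_{\Delta'}+\text{adjoint},\qquad D=1+r\,d(\Delta,\Delta')+r\,d(\Delta',\Delta'').
$$

**Corollary.** *For every integer $\nu\geq1$, small $r$ and $s\ge C_\nu$,*
$$
\mathbf P\big(\|H_{\vec\Delta}\|\ge sD^{-\nu}N^{-1/4}\big)\le\exp\big(-c_\nu s^2D^{2\nu}N^{1/2}\big).
$$

### 3.3 What is not done

We do not treat Green's functions inside the band, nor the asymptotic character of the perturbation series. In (3) the cutoffs sit on both sides of the potential, as in [MPR, (20)]. Our profiles are fixed functions of $(|p|-1)/r$, whereas [MPR] builds its cutoff into the free Hamiltonian $p^2/\eta(p)$.

### 3.4 Quoted results

**(T1)** [L]. If $f(\xi)$ is $b$-Lipschitz, it deviates from its mean, or its median, by more than $t$ with probability at most $2e^{-t^2/2b^2}$. If $\mathbf P(\mathcal A)\ge1/2$, then $\mathbf P(\mathrm{dist}(\xi,\mathcal A)\ge t)\le e^{-t^2/2}$.

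For a centered Hermitian Gaussian matrix $X$ of size $n$, put $\sigma^2=\|\mathbf EX^2\|$ and $v^2=\sup_{\|Y\|_{HS}=1}\mathbf E|\mathrm{Tr}\,XY|^2$.

**(T2)** Khintchine inequalities [Bu], [BBH, Lemma 2.5]. One has $\mathbf E\,\mathrm{Tr}X^{2k}\le(2k)^k\,\mathrm{Tr}(\mathbf EX^2)^k$. Hence $\mathbf E\|X\|\le C\sigma\sqrt{\log n}$. Also $\|X_{\rm free}\|\le2\sigma$.

**(T3)** [BBH, Theorems 2.1 and 2.8]. Let $H=A+X$. With probability at least $1-e^{-t^2}$, the spectrum of $H$ lies within $C\sqrt{v\sigma}(\log n)^{3/4}+Cvt$ of that of $H_{\rm free}$. Moreover $\|\mathbf EG(z)-M(z)\|\le Cv^2\sigma^2(\mathrm{Im}\,z)^{-5}$.

**(T4)** Foschi's theorem [F]: $\big\|\int_{S^2}f(\omega)e^{i\omega\cdot x}d\omega\big\|_{L^4(\mathbb R^3)}\le2\pi\|f\|_{L^2(S^2)}$.

**(T5)** Tao's bilinear estimate [T, §9], rescaled as in [TVV]; see [FLS, Appendix A]. Let $Tf(x)=\int e^{i(x'\cdot y+x_3\sqrt{1-|y|^2})}f(y)\,dy$. There is $c_0>0$ with the following property. If $f_1,f_2$ are supported in $\{|y|\le c_0\}$, in a common disc of radius $10\kappa$, and at distance at least $\kappa/2$ from each other, then
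$$
\|Tf_1\,Tf_2\|_{7/4}\le C\kappa^{-2/7}\|f_1\|_2\|f_2\|_2 .
$$

## 4. Phase Space Analysis

### 4.1 The sharp restriction constant

**Lemma 1.** *(a) $\|u\|_4\le Cr^{1/2}\|u\|_2$ for $u\in\mathfrak h$.*

*(b) If $a\ge0$ is continuous on $[-1,1]$, $r\to0$ and $rL\to\infty$, then $r^{-1}\|a_r^{1/2}\|^2_{2\to4}\to\frac1{2\pi}\int a$.*

**Proof.** Let $b\ge0$ be bounded and supported in $[-2,2]$. On $\mathbb R^3$, polar coordinates and (T4) give
$$
\|b_r^{1/2}u\|_4\le(2\pi)^{-2}\int\rho^{5/4}\,b\big(\tfrac{\rho-1}r\big)^{1/2}\|\hat u(\rho\,\cdot)\|_{L^2(S^2)}\,d\rho .
$$
By Cauchy–Schwarz and duality,
$$
\langle F,b_rF\rangle\le(1+O(r))\,\frac r{2\pi}\Big(\int b\Big)\|F\|_{4/3}^2 . \tag{4}
$$

For $f$ on the torus, apply (4) to $F=f\,1_{y+[0,L)^3}$ and average over $y\in\Lambda$. The left side becomes $\sum_p|\langle e_p,f\rangle|^2(b_r*\Phi_L)(p)$. Here $\Phi_L(k)=L^3\Phi_1(Lk)$ is the Fejér probability density, proportional to $|\int_{[0,L)^3}e^{ik\cdot x}dx|^2$.

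For $b=C1_{[-2,2]}$ we have $b_r*\Phi_L\ge1$ on $S$, which gives (a). Next choose $b$ continuous, with $b\ge a+\epsilon$ on $[-1,1]$ and $\int b\le\int a+3\epsilon$. For large $rL$ we have $b_r*\Phi_L\ge a_r$ on $S$. This gives the upper bound in (b).

For the lower bound put $v=a_r\delta_0$, so that $\|a_r^{1/2}\|_{2\to4}^2\ge\|v\|_4^2/v(0)$. Riemann sums give, for fixed $x$,
$$
r^{-1}v(x)\to\frac1{2\pi^2}\Big(\int a\Big)\frac{\sin|x|}{|x|}.
$$
Since $\int(\sin|x|/|x|)^4d^3x=\pi^2$, Fatou's lemma concludes. ∎

By Lemma 1(a) and Hölder's inequality,
$$
\|X(w)\|\le Cr^{1/2}\|w\|_2 . \tag{5}
$$

### 4.2 Sectors at all scales

The exponent $4$ is critical, so interpolation alone cannot turn small matrix elements into a small $L^{4/3}\to L^4$ norm. We need a torus version of the refined inequalities of [BV], [FLS], and we follow their method.

**Lemma 2.** *There is a set $\mathcal D\subset\mathfrak h$ of at most $CL^4$ vectors, of norm at most $C$, such that for $u\in\mathfrak h$*
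$$
\|u\|_4\le C(r|\log r|)^{1/2}\,\|u\|_2^{7/8}\max_{\phi\in\mathcal D}|\langle\phi,u\rangle|^{1/8}.
$$

**Proof.** Cut $S$ into boundedly many pieces, each contained in a cap of radius $c_0/10$. It suffices to treat one piece. Choose axes so that its cap is at the north pole, and write $p=(y,p_3)$.

For a dyadic square $\tau$ of side $\kappa\in[r^{1/2},1]$, let $u_\tau$ be the part of $u$ with $y\in\tau$. Put
$$
a_\tau=\|u_\tau\|_2,\qquad\mu=\max_\tau(r\kappa^2)^{-1/2}\|u_\tau\|_\infty .
$$
The sector above $\tau$ contains at most $CL^3r\kappa^2$ lattice points. Hence $(r\kappa^2)^{-1/2}u_\tau(x)=\langle\phi_{\tau,x},u\rangle$ with $\|\phi_{\tau,x}\|_2\le C$.

By Bernstein's inequality, $\|u_\tau\|_\infty$ is at most twice the maximum of $|u_\tau|$ over a grid of small fixed spacing. Let $\mathcal D$ consist of the $\phi_{\tau,x}$ with $x$ in this grid. Then $\mu\le2\max_{\mathcal D}|\langle\phi,u\rangle|\le C\|u\|_2$.

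Write $\tau\sim\tau'$ if the two squares have the same size and do not touch, while their parents do. Then $u^2$ is the sum of the products $u_\tau u_{\tau'}$ over the pairs $\tau\sim\tau'$, and over the touching pairs of the smallest size. At a fixed size, these products have Fourier supports with bounded overlap, because their $y$-components lie within $C\kappa$ of $2\tau$.

Let $\tau\sim\tau'$. Take a Schwartz function $\omega(x)=\omega_0(x/L)$, with $|\omega|\ge1$ on a fundamental cube and Fourier support in $|k|\le1/L$. Then $\|\omega u_\tau\|_{L^2(\mathbb R^3)}\le Ca_\tau$. The Fourier support of $\omega u_\tau$ lies within $Cr$ of the cap, so
$$
\omega u_\tau=\int_{|t|\le Cr}e^{itx_3}\,Tf_t\,dt,\qquad\int\|f_t\|_2\,dt\le Cr^{1/2}a_\tau ,
$$
with $f_t$ supported within $r$ of $\tau$. By (T5), $\|u_\tau u_{\tau'}\|_{7/4}\le Cr\kappa^{-2/7}a_\tau a_{\tau'}$. Also $\|u_\tau u_{\tau'}\|_\infty\le r\kappa^2\mu^2$. Therefore
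$$
\|u_\tau u_{\tau'}\|_2^2\le Cr^2\mu^{1/2}(a_\tau a_{\tau'})^{7/4}.
$$
At each size these terms sum to at most $Cr^2\mu^{1/2}\|u\|_2^{7/2}$.

For the touching pairs, $\kappa^2\le4r$ gives $\|u_\tau u_{\tau'}\|_2^2\le Cr^2\mu^2a_{\tau'}^2$, which leads to the same bound. Summing over the $O(|\log r|)$ sizes,
$$
\|u^2\|_2\le Cr|\log r|\,\mu^{1/4}\|u\|_2^{7/4}.\qquad∎
$$

## 5. Size of the Operator H

In this section the volume is polynomial and $H$ is given by (2).

### 5.1 The typical resolvent

**Lemma 3.** *For small $r$:*

*(a) $\mathbf P(\lambda_{\max}(H)>E_*+r^{1/7}+t)\le2e^{-ct^2/r}$ for $t\ge0$;*

*(b) $\|\mathbf EG(z)-M(z)\|\le Cr^{1/10}$ for $\mathrm{Im}\,z\ge r^{1/10}$.*

**Proof.** Write $X=X'+X''$, where $X'$ retains the modes $|k|\le r^{1/3}$ of $Q\xi$. The parameters $\sigma$ and $v$ increase with the covariance, and $B$ changes their bounds by a constant factor. So we may estimate them for $Q=B=1$.

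Then $\mathbf EX^2$ is diagonal. Counting lattice points gives $\sigma(X),\sigma(X'')\le C$ and
$$
\sigma(X')^2=(rL^3)^{-1}\max_p\#\{q\in S:|p-q|\le r^{1/3}\}\le Cr^{2/3}.
$$
Cauchy–Schwarz along each diagonal $p-q=k$ gives
$$
v(X'')^2\le(rL^3)^{-1}\max_{|k|>r^{1/3}}\#\big(S\cap(S+k)\big).
$$
The $r$-neighbourhood of $S\cap(S+k)$ lies in a shell of thickness $Cr$ and in a slab of width $Cr/|k|$. Its volume is thus at most $Cr^2/|k|$, and $v(X'')^2\le Cr^{2/3}$.

Apply (T3) to $A+X''$. By (T2), both $\mathbf E\|X'\|$ and $\|X'_{\rm free}\|$ are at most $Cr^{1/3}|\log r|^{1/2}$. It follows that the median of $\lambda_{\max}(H)$ is at most $E_*+r^{1/7}$. Then (5) and (T1) give (a).

With $\delta=\mathrm{Im}\,z$, the same comparison and the resolvent identity bound the norm in (b) by $Cr^{2/3}\delta^{-5}+Cr^{1/3}|\log r|^{1/2}\delta^{-2}$. ∎

Since $\|H_{\rm free}\|\le C$, part (a) applied to $\pm H$ shows that $\mathbf E\|H\|^2\le C$, and that $\|H\|\le C$ with probability $1-e^{-c/r}$.

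**Lemma 4.** *Let $E\ge E_*+1/K$. There is an absolute $c>0$ such that, with probability tending to $1$, $\lambda_{\max}(H)\le E-1/(2K)$ and*
$$
\big\|B\,(G(E)-M(E))\,B^*P\big\|_{4/3\to4}\le r^{1+2c}.
$$

**Proof.** The first statement follows from Lemma 3(a). Put $z=E+ir^{1/10}$. By (5), each $\langle\phi,BG(z)B^*\phi'\rangle$ with $\phi,\phi'\in\mathcal D$ is $Cr^{3/10}$-Lipschitz in $\xi$. By (T1), all of these polynomially many numbers are within $r^{1/10}$ of their means, with probability tending to $1$.

Put $Y=B(G(E)-M(E))B^*$. On the two events just described, replacing $E$ by $z$ changes $Y$ by $O(r^{1/10})$ in norm. So Lemma 3(b) gives
$$
\|Y\|\le C,\qquad\beta:=\max_{\phi,\phi'\in\mathcal D}|\langle\phi,Y\phi'\rangle|\le Cr^{1/10}.
$$

We now use Lemma 2 twice. First, $\|Y\phi\|_4\le C(r|\log r|)^{1/2}\beta^{1/8}$ for $\phi\in\mathcal D$. Next let $\|f\|_{4/3}=1$ and $u=YPf$. The dual of Lemma 1(a) gives $\|u\|_2\le Cr^{1/2}$, and $|\langle\phi,u\rangle|=|\langle Y\phi,f\rangle|\le\|Y\phi\|_4$. Hence $\|u\|_4\le Cr|\log r|\,\beta^{1/64}$. ∎

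### 5.2 Proof of Theorem II

Let $\mathcal A\subset\mathcal V$ be the event of Lemma 4, so that $\mathbf P(\mathcal A)\ge3/4$ for small $r$. For a positive matrix $\Gamma$, let $\lambda_+(\Gamma,w)$ be the positive part of $\lambda_{\max}(\Gamma^{1/2}X(w)\Gamma^{1/2})$. For $\xi\in\mathcal A$ and $G=G(E)$,
$$
\lambda_{\max}\big(H(\xi+w)\big)\ge E\iff\lambda_+(G,w)\ge1. \tag{6}
$$

Put $W=Qw$ and $T_\Gamma=|W|^{1/2}B\Gamma B^*P|W|^{1/2}$. By polar decomposition,
$$
\lambda_+(\Gamma,w)=r^{-1/2}\max\mathrm{spec}\big(T_\Gamma^{1/2}\,\mathrm{sgn}(W)\,T_\Gamma^{1/2}\big).
$$
By Hölder's inequality and Lemmas 1 and 4, $T_G$ and $T_M$ have norm at most $Cr\|w\|_2$, and differ by at most $r^{1+2c}\|w\|_2$. Using $\|T_G^{1/2}-T_M^{1/2}\|\le\|T_G-T_M\|^{1/2}$, we get
$$
|\lambda_+(G,w)-\lambda_+(M,w)|\le\delta\|w\|_2,\qquad\delta=Cr^{1/2+c}. \tag{7}
$$
The essential point is that (7) holds for all $w$ simultaneously, so that $w$ may depend on $\xi$.

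*Upper bound.* By (6) and (7), $\lambda_{\max}(H)<E$ at every point at distance less than $1/(\Theta+\delta)$ from $\mathcal A$. By (T1),
$$
\mathbf P(\lambda_{\max}(H)\ge E)\le\exp\big(-\tfrac12(\Theta+\delta)^{-2}\big).
$$

*Lower bound.* Let $w$ be a maximizer in the definition of $\Theta$, rescaled to have norm $t=1/(\Theta-\delta)$. By (6) and (7), $\lambda_{\max}(H)\ge E$ on $\mathcal A+w$. The event $\mathcal A\cap\{\langle\xi,w\rangle\le t\}$ has probability at least $1/2$. Therefore
$$
\mathbf P(\mathcal A+w)=\mathbf E\big[1_{\mathcal A}\,e^{-\langle\xi,w\rangle-t^2/2}\big]\ge\tfrac12e^{-t-t^2/2}.
$$

By (5) and the hypothesis, $\Theta\asymp r^{1/2}$. The two bounds therefore give the theorem. ∎

### 5.3 Proofs of Theorems I and III

Realize the $s_i$ on the full Fock space. Restrict $H_{\rm free}$ to words of length less than $j$, and take Schur complements. This produces the recursion
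$$
M_0=0,\qquad M_{j+1}=\big(E-A-\mathbf E[XM_jX]\big)^{-1}.
$$
If all $M_j$ with $j\ge1$ are positive definite, then all the restrictions are below $E$, and so $E_*\le E$. If $E>E_*$, then $M_j$ increases to $M(E)$. For a multiplier $Y$ on $\mathfrak h$, we have $\mathbf E[P\xi Y\xi P]=L^{-3}(\mathrm{Tr}\,Y)P$.

**Theorem I.** Take $A=0$, $Q=1$ and $B=(rL^3/n)^{1/4}$. The recursion is $M_{j+1}=(E-M_j)^{-1}$. So $E_*=2$ and $M(z)=(z-\sqrt{z^2-4})/2$.

Lemma 3(b), (5) and (T1) show that $n^{-1}\mathrm{Tr}\,G(z)\to M(z)$ in probability. This is Wigner's law. With Lemma 3(a) it gives $\|X_0\|\to2$.

Here $\Theta(E)^2=M(E)^2\mathcal E/n$. Lemma 1(a) gives $\|P\|_{2\to4}^4\le Cr^2$. The normalized vector proportional to $P\delta_0$ has modulus at least $cr^{1/2}$ on $|x|\le1/2$, which gives the reverse bound. Thus $n/\mathcal E\asymp1/r$, and Theorem II applies to $\pm X_0$.

If $rL\to\infty$, then $n/L^3\sim r/\pi^2$, and $\|P\|^2_{2\to4}\sim r/\pi$ by Lemma 1(b). Hence $n/\mathcal E\sim1/r$. ∎

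**Theorem III.** Now $M_{j+1}=(E-h_r-g^2m_j\eta_r^2)^{-1}$, where $m_j=(rL^3)^{-1}\mathrm{Tr}\,\eta_r^2M_j$. So $m_{j+1}=F_{E,r}(m_j)$, where $F_{E,r}$ is a Riemann sum for $F_E$.

Let $E>E_+$. There is an admissible $m'$ with $F_E(m')<m'$. On $[0,m']$ the function $F_E$ is positive, increasing and convex. So $F_E(m)-m$ has exactly one zero there, namely $m(E)$, and changes sign at it. In particular $m(E)$ and $I(E)$ are continuous.

The functions $F_{E,r}$ have the same properties and converge uniformly to $F_E$ on $[0,m']$. Hence $m_j$ increases to a limit $m_r$, and $m_r\to m(E)$. This proves $\limsup E_*\le E_+$.

Apply Lemma 1(b) to $a=\eta^2/(E-h-g^2m(E)\eta^2)$, whose integral is $2\pi^2m(E)$. Since the norm in that lemma is monotone in $a$, we may replace $m_r$ by its limit. We obtain
$$
\Theta(E)=gr^{-1/2}\|\eta_rM(E)^{1/2}\|_{2\to4}^2\sim\pi g\,m(E)\,r^{1/2}.
$$
Theorem II now gives the rate $I(E)$.

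It remains to bound $\lambda_{\max}$ from below. Suppose that $E<E_+$, and that $\mathbf P(\lambda_{\max}\le E-2\epsilon)$ stays bounded below along a sequence. By (T1), the spectrum then lies in $[-C,E-\epsilon]$ with probability $1-e^{-c/r}$. By Lemma 3(b), at $z=E+ir^{1/10}$ the matrix $M(z)$ is within $o(1)$ of a positive matrix with spectrum in $[c,1/\epsilon]$.

By analytic continuation from large real $z$,
$$
M(z)=\big(z-h_r-g^2m_r(z)\eta_r^2\big)^{-1},\qquad m_r(z)=(rL^3)^{-1}\mathrm{Tr}\,\eta_r^2M(z).
$$
Any limit point of $m_r(z)$ is therefore an admissible fixed point of $F_E$. This contradicts $E<E_+$. ∎

### 5.4 Proof of the Corollary

Let $\omega$ be a real Schwartz function adapted to $\Delta''$ at scale $1/r$, with $\omega\ge1$ on $\Delta''$ and Fourier support in $|k|\le r$. The field $\tilde V=\omega^{-2}V$ has covariance at most $1$.

Since the symbols $r^{|\alpha|}\partial^\alpha\eta_r$ are bounded, $\|\omega\eta_r\chi_\Delta\|\le C_\nu(1+r\,d(\Delta,\Delta''))^{-2\nu}$, and likewise for $\Delta'$. The ranges of these operators have frequencies within $3r$ of the sphere.

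Any $v$ with such frequencies is the average over $\theta\in[0,r)^3$ of $e^{i\theta\cdot x}v_\theta$. Here $v_\theta$ lives on the torus of side $2\pi/r$, has frequencies within $5r$ of the sphere, and the average of $\|v_\theta\|_2^2$ is $\|v\|_2^2$. Let $P'$ project on this wider shell. By Cauchy–Schwarz,
$$
\|H_{\vec\Delta}\|\le C_\nu D^{-2\nu}Z,\qquad Z^2=\text{average over }\theta,\theta'\text{ of }\|P'\tilde Ve^{i(\theta-\theta')\cdot x}P'\|^2 .
$$
The bound following Lemma 3, applied to real and imaginary parts, gives $\mathbf EZ^2\le Cr$. By Lemma 1(a), $Z$ is $Cr$-Lipschitz in the underlying noise. So $\mathbf P(Z\ge tr^{1/2})\le e^{-ct^2/r}$ for $t\ge C$. Take $t=sD^\nu/C_\nu$. ∎

## 6. The Thermodynamic Limit

We now assume the hypotheses of Theorem IV, so that $E_+\ge\max h\ge0$. We extend $H_\Lambda$ by zero to $L^2(\Lambda)$. Its kernel is
$$
\check h(x-y)+gr^{-1/2}\int_\Lambda\check\eta(x-s)\,\check\eta(s-y)\,\xi(s)\,ds .
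$$
Here $\check h,\check\eta$ are periodizations of kernels on $\mathbb R^3$ that are bounded by $C_\nu r(1+r|x|)^{-\nu}$ for every $\nu$. For a cube $\Lambda'\subset\Lambda$, let $H_{\Lambda'}$ be the periodic operator built from the noise in $\Lambda'$.

**Lemma 5.** *Let $\Lambda'$ have side $R\ge\max(r^{-6},R_\nu)$, and let $\Omega$ be the concentric cube of side $3R/4$. Outside an event of probability $e^{-R}$:*

*(a) $\|1_\Omega(H_\Lambda-H_{\Lambda'})1_\Omega\|_{HS}\le R^{-\nu}$.*

*(b) If $L\le R^2$, then $\|H_\Lambda\|\le R$, and cutting the kernel to $|x-y|\le R^{1/2}$ changes $H_\Lambda$ by at most $R^{-\nu}$ in norm.*

**Proof.** Each term in the two differences contains a kernel on $\mathbb R^3$ evaluated at distance at least $R^{1/2}/2$. Their mean square Hilbert–Schmidt norms are therefore smaller than any power of $1/R$, and (T1) applies. The bound on $\|H_\Lambda\|$ follows from (T1), (T2) and (5). ∎

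### 6.1 Proof of Theorem IV(a)

Put $I=0$ on $(0,E_+)$, and let $\#(H,E)$ count the eigenvalues above $E$. For $L\le r^{-7}$ the claim follows from Theorem III, since $n$ and $L^3$ are polynomial in $1/r$.

Otherwise choose $\ell\in[r^{-6},2r^{-6}]$ with $L/\ell$ an integer, at least $8$. Let $\sum_j\zeta_j^2=1$ be a smooth partition of unity at scale $\ell$, with $\zeta_j$ supported in the cube $\Omega_j$ of side $2\ell$ centered at $\ell j$. Let $H_j$ be the periodic operator on the concentric cube of side $4\ell$, and put $D_j=1_{\Omega_j}H_j1_{\Omega_j}$. Write
$$
H_\Lambda-\sum_j\zeta_jD_j\zeta_j=Y_0+Y_1,
$$
where $Y_0$ is deterministic and $Y_1=gr^{-1/2}\int Y^{s}\xi(s)\,ds$.

We have $|1-\sum\zeta_j(x)\zeta_j(y)|\le C|x-y|/\ell$. The change of periodization involves only distances at least $\ell$. With $b(x)=(1+r|x|)^{-4}$, these two facts give
$$
|Y_0(x,y)|\le C\ell^{-1}b(x-y),\qquad|Y^{s}(x,y)|\le Cr\ell^{-1}b(x-s)\,b(y-s).
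$$
Hence $\|Y_0\|\le Cr^3$, $\|\mathbf EY_1^2\|\le Cr^4$ and $\mathrm{Tr}\,\mathbf EY_1^2\le L^3$. Using (T2) with $k=\lceil r^{-2}\rceil$, we get $\mathbf E\,\#(Y_1,\epsilon)\le L^3e^{-1/r^2}$ for fixed $\epsilon$ and small $r$.

The map $u\mapsto(\zeta_ju)_j$ is an isometry. By the min-max principle,
$$
\mathbf E\,\#(H_\Lambda,E)\le(L/\ell)^3\,\mathbf E\,\#(D_0,E-2\epsilon)+L^3e^{-1/r^2}. \tag{8}
$$
Since $D_0$ is a compression of $H_0$, Theorem III gives the upper bound for $E>E_+$. For $E<E_+$ the upper bound is trivial.

For the lower bound, apply (8) at energy $E+4\epsilon$ on the torus of side $8\ell$. Together with Theorem III it gives
$$
\mathbf P\big(\lambda_{\max}(D_0)>E+2\epsilon\big)\ge e^{-(I(E+5\epsilon)+o(1))/r}.
$$
By Lemma 5(a), with a probability obeying the same bound, $\Omega_j$ supports a unit vector $u_j$ with $\langle u_j,H_\Lambda u_j\rangle>E+\epsilon$. There are $c(L/\ell)^3$ disjoint cubes $\Omega_j$. Convexity therefore gives
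$$
L^{-3}\,\mathbf E\,\mathrm{Tr}(H_\Lambda-E)_+\ge e^{-(I(E+5\epsilon)+o(1))/r}.
$$
By Hölder's inequality and (T2), the left side is at most $C_k\,\mathcal N_L(E)^{1-1/(2k)}$ for each fixed $k$. Let $r\to0$, then $k\to\infty$ and $\epsilon\to0$. ∎

### 6.2 Proof of Theorem IV(b)

We combine a complex translation, as in [MPR], with multiscale analysis in the manner of [FS], [DK], [GK]. Let $z=E+i\varepsilon$ with $0<\varepsilon\le1$; the other sign follows by conjugation. Write $G_R$ for the resolvent on a torus of side $R\ge r^{-6}$. All bounds are uniform in $\varepsilon$.

**Step 1: complex translation.** Translating $\xi_0$ by $-i$ gives $\mathbf EG_R=e^{1/2}\,\mathbf E[e^{i\xi_0}\tilde G]$. Here $\tilde G$ is the resolvent with $\xi$ replaced by $\xi-iR^{-3/2}$, and $\tilde X$ denotes the corresponding random part of $H$.

The imaginary part gives $\|\eta_r\tilde G\eta_r\|\le CR^{3/2}$. The operator $G_0=(z-h_r)^{-1}$ is bounded, and
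$$
\tilde G=G_0+G_0\tilde XG_0+G_0\tilde X\tilde G\tilde XG_0 .
$$
With (T2) this gives $\mathbf E\|\tilde G\|^2\le CR^4$. Therefore
$$
\|\mathbf EG_R\|+\|\partial_z\mathbf EG_R\|\le CR^4,\qquad\mathbf P(\|G_R\|>t)\le CR^7/t . \tag{9}
$$
The second bound holds because an eigenvalue within $1/t$ of $E$ contributes at least $t/2$ to $-\mathrm{Im}\,\mathrm{Tr}\,PG_R(E+i/t)$. The first bound shows that the limit $\varepsilon\to0$ exists.

**Step 2: induction on scales.** Call the torus *$\alpha$-good* if $\|G_R\|\le R^{\alpha/10}$, and $\|1_UG_R1_{U'}\|\le R^{-\alpha}$ whenever $d(U,U')\ge R/100$. We claim that for each integer $\alpha\ge1000$ there is $K_\alpha$ such that
$$
\mathbf P(\text{not }\alpha\text{-good})\le R^{-\alpha/20}\qquad\text{for }R\ge r^{-K_\alpha}. \tag{10}
$$

First let $\alpha=1000$ and $r^{-6}\le R\le r^{-12}$. With probability $1-e^{-c/r}$ the spectrum lies in $[-C,E-c]$. Cut the kernel as in Lemma 5(b), and expand the resolvent in powers of $H+C$. The series converges geometrically, and its first $R^{1/4}$ terms do not connect $U$ to $U'$. This proves the bound in this range, for small $r$.

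We next pass from $(R,\alpha)$ to $(R^2,\alpha')$, where $\alpha'\in\{\alpha,\alpha+1\}$ and $R$ is large depending on $\alpha$. Let $\Lambda$ have side at most $R^2$, and let $\Lambda'\subset\Lambda$ be a cube of side $R$. Its *core* is the concentric cube of side $R/4$. Let $\chi$ be the indicator of the concentric cube of side $R/2$. Then
$$
G_{\Lambda'}\chi-\chi G_\Lambda=G_{\Lambda'}(H_{\Lambda'}\chi-\chi H_\Lambda)G_\Lambda .
$$
By Lemma 5, up to an error smaller than any chosen power of $1/R$, the middle factor has norm at most $3R$ and acts within $R^{1/2}$ of the boundary of $\{\chi=1\}$. So if $\Lambda'$ is $\alpha$-good,
$$
\|1_{\rm core}(G_{\Lambda'}\chi-G_\Lambda)f\|\le CR^{1-\alpha}\|1_{\Lambda'}G_\Lambda f\|+R^{-20\alpha}\|G_\Lambda f\|. \tag{11}
$$

Now let $\Lambda$ have side $R^2$. Cover it by the cores of $O(R^3)$ cubes centered on a regular grid. We discard three events:

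- Five disjoint cubes are bad. By independence this has probability at most $CR^{15-\alpha/4}$.
- $\|G_\Lambda\|>R^{\alpha'/5}$. By (9) this has probability at most $CR^{14-\alpha'/5}$.
- Lemma 5 fails for $\Lambda$ or for one of the cubes.

Their total probability is below $R^{-\alpha'/10}$. On the remaining event, the bad cubes lie in four balls of radius $3R$.

Let $d(U,U')\ge R^2/100$, let $f$ be a unit vector supported in $U'$, and put $\psi=G_\Lambda f$. There is $t\in[R^2/400,R^2/200]$ such that the layer $\{|d(\cdot,U)-t|\le100R\}$ meets no bad cube. Ten iterations of (11) bound the norm of $\psi$ on $\{|d(\cdot,U)-t|\le R\}$ by $CR^{13-10\alpha}\|\psi\|$.

Let $\chi_t$ be the indicator of $\{d(\cdot,U)\le t\}$. Then $\chi_t\psi=-G_\Lambda[H_\Lambda,\chi_t]\psi$. Using Lemma 5(b),
$$
\|1_U\psi\|\le CR^{14-10\alpha}\|G_\Lambda\|^2\le R^{-2\alpha'}.
$$
This completes the induction step. Repeated squaring gives (10) for $\alpha=1000$ and $r<r_0$. Raising $\alpha$ one unit at a time gives it in general, with the same $r_0$.

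**Step 3: averaging.** Let $\Gamma_L(x)$ be the quantity in the theorem before the limit $L\to\infty$. Fix an integer $\nu$, take $\alpha=1000(\nu+1)$, and let $L\ge r^{-K}$ with $K\ge K_\alpha$ large.

Since $\|\eta_r\delta_x\|_2^2\le Cr$, (9) allows us to replace $\varepsilon=0$ by $\varepsilon=L^{-\nu-4}$ at a cost $CL^{-\nu}$. The resolvent is then bounded by $L^{\nu+4}$, so by (10) the bad events also cost at most $CL^{-\nu}$. Moreover $\eta_r\delta_x$ may be cut to the ball of radius $L/50$ about $x$, with negligible error.

For $L\le L'\le2L$ and $|x|\le L/10$, inequality (11) now gives $|\Gamma_{L'}(x)-\Gamma_L(x)|\le CL^{-\nu}$. Summing over dyadic scales shows that the limit exists, and that
$$
|\langle G_+\rangle(x)-\Gamma_L(x)|\le CL^{-\nu}.
$$

If $|x|\ge r^{-K}/10$, take $L=10|x|$. Goodness gives $|\Gamma_L(x)|\le CL^{-\nu}$, which suffices.

If $|x|<r^{-K}/10$, take $L=r^{-K}$. When $r$ is bounded below, (9) suffices. For small $r$, with probability $1-e^{-c/r}$ we have $\|G_L\|\le C$ and $\|P'\xi P'\|\le Cr^{1/2}$, where $P'$ projects on the shell of double width.

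Put $W=e^{2\pi ix_j/L}$ and $\partial T=Lr(WTW^*-T)$. Then $\partial\xi=0$. For $k\le\nu$, the operators $\partial^kh_r$ and $\partial^k\eta_r$ are bounded multipliers supported in the double shell. We also have
$$
\partial(TT')=(\partial T)WT'W^*+T\,\partial T',\qquad\partial G=WGW^*(\partial H)G .
$$
Hence $\partial^\nu(\eta_rG\eta_r)$ is bounded and acts within the range of $P'$, so its kernel is $O(r)$. At $(x,0)$ this kernel is $\big(Lr(e^{2\pi ix_j/L}-1)\big)^\nu$ times that of $\eta_rG\eta_r$. Using this for $j=1,2,3$, and also with exponent $0$, gives $|\Gamma_L(x)|\le C(1+r|x|)^{-\nu}$. ∎
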